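\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SO}{SO}

\title{On the maximal symmetry rank conjecture in almost nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torus acting effectively and isometrically on a closed, simply connected, almost nonnegatively curved $n$-manifold is conjectured to have rank at most $\lfloor 2n/3\rfloor$, with equality only for linear quotients of products of spheres. We prove the bound for $n\leq 12$ and the equality statement for $n=7,8,9$. In all dimensions, we prove the bound for tori generated by circles that fix submanifolds of codimension two. The general conjecture remains open.
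\end{abstract}
\maketitle

A lower curvature bound limits the size of a torus of isometries. For positive sectional curvature, Grove and Searle \cite{GS} found the optimal limit and the manifolds that attain it. For nonnegative curvature, the corresponding problem was formulated by Galaz-Garc\'ia and Searle \cite{GGS} and refined by Escher and Searle \cite{ES}, who solved it through dimension nine.

The expected extremal examples are the following. Let a torus act linearly on each factor of a product of spheres of dimensions at least three, and divide by a subtorus that acts freely. We call the resulting manifold, with the action of the quotient torus, a \emph{linear quotient}.

Bartel \cite{Ba} recently extended the problem to almost nonnegative curvature. A manifold with a torus action is \emph{almost nonnegatively curved} if for every $\eps>0$ it has an invariant metric with $\sec\cdot\diam^2\geq-\eps$.

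\begin{conjecture}
Let $M^n$ be a closed, simply connected, almost nonnegatively curved manifold with an effective $T^k$-action. Then $k\leq\lfloor 2n/3\rfloor$, and if equality holds, $M$ is equivariantly diffeomorphic to a linear quotient.
\end{conjecture}

Bartel proved the bound for $n\leq 9$ and classified the extremal actions for $n=4,5,6$. We extend each of these results by three dimensions.

\begin{theorem}\label{main}
There exists $\eps>0$ with the following property. Let $M^n$ be a closed, simply connected Riemannian manifold with $\sec\cdot\diam(M)^2\geq-\eps$, on which $T^k$ acts effectively by isometries.
\begin{enumerate}
\item If $n\leq12$, then $k\leq\lfloor 2n/3\rfloor$.
\item If $n\in\{7,8,9\}$ and $k=\lfloor 2n/3\rfloor$, then $M$ is equivariantly diffeomorphic to a linear quotient.
\end{enumerate}
\end{theorem}

We do not prove the bound for $n\geq13$ in general. There the conjecture changes character, because it then implies a bound on the second Betti number of four-manifolds with no symmetry at all (see Section \ref{thirteen}).

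Theorem \ref{main} is derived from a result on three-dimensional orbit spaces. Recall that $M$ is \emph{rationally elliptic} if $\pi_*(M)\otimes\Q$ has finite dimension.

\begin{theorem}\label{three}
There exists $\eps>0$ with the following property. Let $T=T^{n-3}$ act effectively by isometries on a closed, simply connected Riemannian manifold $M^n$ with $\sec\cdot\diam(M/T)^2\geq-\eps$. Then $M$ is rationally elliptic and $n\leq9$. If $n\geq7$, then $M$ is equivariantly diffeomorphic to a linear quotient.
\end{theorem}

In almost nonnegative curvature, rational ellipticity was proved in cohomogeneity two by Grove, Wilking and Yeager \cite{GWY}. For circle actions on four-manifolds it follows from the classification of Harvey and Searle \cite{HS}.

One step in the proof works in every dimension. By a \emph{wall} of a $T$-action we mean a component of codimension two of the fixed-point set of a circle in $T$.

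\begin{theorem}\label{walls}
For each $d\geq1$ there exists $\eps(d)>0$ with the following property. Let $T=T^{n-d}$ act effectively by isometries on a closed, simply connected Riemannian manifold $M^n$ with $\sec\cdot\diam(M/T)^2\geq-\eps(d)$. Then
\begin{enumerate}
\item there are at most $2d$ walls, and
\item each wall is disjoint from at most one other wall.
\end{enumerate}
In particular, if the circles that fix the walls generate $T$, then $\dim T\leq 2n/3$.
\end{theorem}

In nonnegative curvature, results of this kind are due to W\"orner \cite{Wo}, Wiemeler \cite{Wi}, and Fang and Grove \cite{FG}. They rely on soul and splitting theorems, which are not available under a negative lower bound. We use only estimates on angles, so the orbit spaces are allowed to collapse.

\smallskip
The proof of Theorem \ref{three} goes as follows. The orbit space is a three-manifold whose boundary is the image of the walls. In its interior lie finitely many orbits with one-dimensional isotropy. An angle count, which originates with Hsiang and Kleiner \cite{HK}, shows that an almost nonnegatively curved space has at most four such points. We apply this count to spaces glued from several copies of the orbit space, in the way Grove and Wilking \cite{GW} apply it to branched covers. It follows that either $n\leq6$, or there are no such points and the orbit space is a chamber of a reflection group. In the second case the chamber determines the action.

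\smallskip
Section \ref{reflections} constructs the glued spaces, and Section \ref{proofwalls} uses them to prove Theorem \ref{walls}. The angle count is in Section \ref{small}. Theorems \ref{three} and \ref{main} are proved in Sections \ref{proofthree} and \ref{proofmain}, and Section \ref{thirteen} discusses dimension thirteen.

\section{Reflections in the orbit space}\label{reflections}

Throughout, $M$ is closed and simply connected, and $T=T^k$ acts effectively by isometries. We set $Y=M/T$ and $d=\dim Y=n-k$, and we scale the metric so that
\[\diam Y\leq1\quad\text{and}\quad\sec\geq-\eps,\qquad\text{where }0<\eps\leq1.\]
Then $Y$ is a simply connected Alexandrov space of curvature $\geq-\eps$. See \cite{BGP} for the basic facts on such spaces.

Since $T$ is connected and abelian and $M$ is orientable, each isotropy group $T_x$ acts on the slice at $x$ faithfully and preserves its orientation. In particular, no isotropy group is generated by a reflection, and the strata of codimension one in $Y$ come from walls.

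Let $M_1,\ldots,M_f$ be the walls, let $S_i$ be the circle that fixes $M_i$, and put $F_i=M_i/T$. Thus $\partial Y=\bigcup F_i$. Suppose $x\in M_i\cap M_j$ with $i\neq j$. The circle $S_j$ preserves the normal plane of $M_i$ at $x$. If it acted nontrivially on this plane, the totally geodesic submanifolds $M_i$ and $M_j$ would be tangent at $x$ and hence equal. So the normal planes of the walls through $x$ are pairwise orthogonal. If $I$ indexes these walls, then near the orbit of $x$ the torus $S_I=\prod_{i\in I}S_i$ acts, in suitable charts, by the standard action on $\C^I\times\R^{n-2|I|}$.

We record the intersections of the walls in the right-angled Coxeter group
\[W=\left\langle s_1,\ldots,s_f \;\middle|\; s_i^2=1,\ \ s_is_j=s_js_i\text{ if }M_i\cap M_j\neq\emptyset\right\rangle.\]
Its abelianization is $\Z_2^f$. Let $Q$ be a quotient of $W$ through which the abelianization map factors. Following \cite{Da}, define
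\[U(Q)=(Q\times Y)/\!\sim,\qquad (q,y)\sim(qs_i,y)\ \text{ for } y\in F_i,\]
and give it the induced length metric. This space is connected and complete, and $Q$ acts on it properly by isometries with quotient $Y$. If $Q$ is finite, then $\diam U(Q)\leq|Q|$.

\begin{lemma}\label{glue}
$U(Q)$ is an Alexandrov space of curvature $\geq-\eps$ with empty boundary.
\end{lemma}

\begin{proof}
By the globalization theorem, the curvature bound may be checked locally. Let $x$ and $I$ be as above, and let $B$ be a small invariant tube around the orbit of $x$. Glue $2^{|I|}$ copies of $B/S_I$ along the images of the walls, according to the group $\Z_2^I$, and call the result $B'$. A chart $(z,w)\in\C^I\times\R^{n-2|I|}$ for $B$ gives a chart $(r,w)$ for $B'$, where $r_i=\pm|z_i|$.

The quotient metric is smooth in this chart. Indeed, the inner products of the one-forms $d|z_i|^2$ and $dw_a$ are smooth invariant functions, hence smooth functions of $w$ and the $r_i^2$. Those that involve $d|z_i|^2$ vanish on $\{z_i=0\}$ and so are divisible by $r_i^2$. Therefore the inner products of the $dr_i$ and the $dw_a$ are smooth, and they form a positive definite matrix.

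By O'Neill's formula and continuity, $B'$ has $\sec\geq-\eps$. The torus $T/S_I$ acts on $B'$ by isometries, and the quotient is the local model for $U(Q)$ at the points over $Tx$. This proves the curvature bound. There is no boundary, because every stratum of codimension one in $Y$ has been doubled.
\end{proof}

\section{Proof of Theorem \ref{walls}}\label{proofwalls}

For the first statement we need the concavity of the distance to the boundary. It is due to Perelman, and to Alexander and Bishop in the form below (see \cite{AB} and \cite[Theorem 3.3.1]{Pe}).

\begin{theorem}\label{concave}
Let $h$ be the distance to the boundary in an Alexandrov space of curvature $\geq-\eps$. Then $u=\sinh(\sqrt\eps\,h)/\sqrt\eps$ satisfies $u''\leq\eps u$, in the weak sense, along every unit speed minimal geodesic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{walls}(1)]
Let $h_i$ be the distance to $F_i$ in $Y$. Fix a principal orbit $y\in Y$, and choose for each $i$ a shortest geodesic $\sigma_i$ from $y$ to $F_i$. Let $v_i\in T_yY=\R^d$ be its initial unit vector. We claim that
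\begin{equation}\label{obtuse}
\langle v_i,v_j\rangle\leq2\eps\qquad\text{for }i\neq j.
\end{equation}

Consider the Alexandrov space $U_j=U(\Z_2^f)/\langle s_j\rangle$. Its boundary is the preimage of $F_j$, so its distance to the boundary is the lift of $h_j$. Let $\gamma:[0,L]\to U_j$ run from $[1,y]$ along $\sigma_i$ and then along the mirror image of $\sigma_i$ to $[s_i,y]$. Here $L=2h_i(y)\leq2$. Every path between these endpoints meets the preimage of $F_i$, so $\gamma$ is a minimal geodesic.

Let $u(t)$ be the function of Theorem \ref{concave} along $\gamma$. We have $u(0)=u(L)$ and $u\leq\sinh1<2$. Hence $u(t)-\eps t^2$ is concave, and $u'(0)\geq-\eps L\geq-2\eps$. On the other hand, the first variation formula gives
\[u'(0)\leq-\cosh\left(\sqrt\eps\,h_j(y)\right)\langle v_i,v_j\rangle.\]
This proves \eqref{obtuse}.

At most $2d$ nonzero vectors in $\R^d$ can have pairwise nonpositive inner products. To see this, project to the orthogonal complement of one of them. At most one other vector is sent to zero, and the inner products stay nonpositive, so induction applies. By compactness, if $\eps$ is small in terms of $d$, then no $2d+1$ unit vectors satisfy \eqref{obtuse}. Hence $f\leq2d$.
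\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}(2)]
We use Gromov's short generators \cite{Gr}. Let $C$ be the largest number of unit vectors in $\R^d$ with pairwise angles at least $\pi/4$. The group $\Z_2*(\Z_2\times\Z_2)$ is virtually a nonabelian free group, so it contains a free subgroup of rank greater than $C$ and of some finite index $m=m(d)$.

Suppose that $M_1$ is disjoint from both $M_2$ and $M_3$. Send $s_1$ to the generator of the first free factor, $s_2$ and $s_3$ to the generators of the second, and the other $s_i$ to $1$. This maps $W$ onto $\Z_2*(\Z_2\times\Z_2)$. Therefore $W$ has a subgroup $\Gamma$ of index $m$ that cannot be generated by $C$ elements.

Fix $x\in U(W)$ over a principal orbit. Choose $g_1,g_2,\ldots\in\Gamma$ successively so that $g_a$ moves $x$ the least among all elements outside $\langle g_1,\ldots,g_{a-1}\rangle$. Since $\diam(U(W)/\Gamma)\leq m$, the group $\Gamma$ is generated by the elements that move $x$ at most $2m$. So the process ends with a generating set of such elements. By construction,
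\[d(g_ax,g_bx)\geq\max\{d(x,g_ax),\,d(x,g_bx)\}\qquad\text{for }a\neq b.\]
If $\eps m^2$ is small, then Lemma \ref{glue} and angle comparison show that minimal geodesics from $x$ to the points $g_ax$ make pairwise angles at least $\pi/4$. Thus there are at most $C$ generators, which is a contradiction.
\end{proof}

Finally, if the $S_i$ generate $T$, then $k\leq f\leq2(n-k)$, that is, $k\leq 2n/3$.

\section{Points with small spaces of directions}\label{small}

Call a point of an Alexandrov space \emph{small} if its space of directions is the image of the round two-sphere of radius $1/2$ under a $1$-Lipschitz map. Such a space of directions inherits two properties from this sphere:
\begin{itemize}
\item[(a)] The pairwise distances of any three points add up to at most $\pi$.
\item[(b)] Among any four points, two are at distance at most $\frac12\arccos(-\frac13)$, which is less than $\pi/3$.
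\end{itemize}

In nonnegative curvature, the next result goes back to Kleiner \cite{Kl} and to Searle and Yang \cite{SY}. Harvey and Searle \cite{HS} obtained it for quotients of almost nonnegatively curved four-manifolds by circles. We need it for the spaces $U(Q)$, so we give a purely metric proof.

\begin{proposition}\label{five}
There exists $\eps_0>0$ such that an Alexandrov space of curvature $\geq-\eps_0$ and diameter at most one has at most four small points.
\end{proposition}

\begin{proof}
If not, there is a sequence of such spaces whose lower curvature bounds tend to zero, each with five small points $p_1,\ldots,p_5$. We write $o(1)$ for quantities that tend to zero along the sequence. Join each pair of points by a minimal geodesic, which we call an edge. Let $\alpha_i(j,l)$ be the angle at $p_i$ between the edges to $p_j$ and $p_l$, and let $\tilde\alpha_i(j,l)$ be the corresponding angle of the Euclidean triangle with the same side lengths. Since all sides have length at most one, angle comparison gives
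\[\alpha_i(j,l)\geq\tilde\alpha_i(j,l)-o(1).\]

The thirty Euclidean angles add up to $10\pi$. At each $p_i$, apply (a) to the four triples of edges. Every angle at $p_i$ occurs in two triples, so the six angles at $p_i$ add up to at most $2\pi$. Hence the thirty true angles add up to at most $10\pi$. It follows that all the inequalities used are equalities up to $o(1)$:
\[\alpha_i(j,l)=\tilde\alpha_i(j,l)+o(1),\qquad \alpha_i(a,b)+\alpha_i(b,c)+\alpha_i(a,c)=\pi+o(1).\]
For $\{i,a,b,c,e\}=\{1,\ldots,5\}$, add the relations for the triples $abc$ and $abe$ and subtract those for $ace$ and $bce$. This gives
\begin{equation}\label{opposite}
\tilde\alpha_i(a,b)=\tilde\alpha_i(c,e)+o(1).
\end{equation}

Call an edge \emph{short} if the ratio of its length to the least edge length tends to one. After passing to a subsequence, some edge is short. We claim that every edge adjacent to a short edge is short.

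Suppose that $p_1p_2$ is short, and let $j\in\{3,4,5\}$. The law of cosines gives
\begin{equation}\label{cosines}
2\left(1-\cos\tilde\alpha_j(1,2)\right)\leq\frac{|p_1p_2|^2}{|p_1p_j|\,|p_2p_j|}\leq1+o(1),
\end{equation}
so $\tilde\alpha_j(1,2)\leq\pi/3+o(1)$. By \eqref{opposite}, these three angles agree up to $o(1)$ with the three Euclidean angles of the triangle $p_3p_4p_5$, whose sum is $\pi$. Hence each of them tends to $\pi/3$. The middle term of \eqref{cosines} therefore tends to one, so $p_1p_j$ and $p_2p_j$ are short. This proves the claim.

Consequently all ten edges are short, and all thirty angles tend to $\pi/3$. This contradicts (b).
\end{proof}

\section{Proof of Theorem \ref{three}}\label{proofthree}

We now have $d=3$. Take $\eps\leq\min\{1,\eps(3),\eps_0/64^2\}$. We may assume $k\geq1$, since otherwise $M$ is a homotopy three-sphere.

We first list the slice representations. If $\dim T_x=j$, then $T_x$ is an abelian subgroup of $\SO(3+j)$, so $j\leq3$. The possibilities are as follows.
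\begin{itemize}
\item $j=0$, and $T_x\subset\SO(3)$ is cyclic or $\Z_2\times\Z_2$.
\item $j=1$, and $T_x=\SO(2)\times\Z_m$ acts factorwise on $\R^2\oplus\R^2$. Then $x$ lies on one wall.
\item $j=1$, and the identity component of $T_x$ acts on $\C^2$ with nonzero coprime weights $a,b$. We then call the image of $x$ in $Y$ a \emph{cone point}.
\item $j\in\{2,3\}$, and $T_x$ is a maximal torus of $\SO(3+j)$. Then $x$ lies on $j$ walls.
\end{itemize}
In each case $Y$ is a topological three-manifold, possibly with boundary, near the image of $x$. Since $Y$ is simply connected, the components of $\partial Y$ are two-spheres, and $Y$ is acyclic if there is exactly one of them. Cone points are isolated, and we denote their number by $N$.

\begin{lemma}\label{count}
If $N\geq1$, then one of the following holds:
\begin{itemize}
\item $f=0$ and $N\leq4$;
\item $f=1$ and $N\leq2$;
\item $f=2$, the two walls meet, and $N=1$.
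\end{itemize}
\end{lemma}

\begin{proof}
The space of directions at a cone point is a quotient of $S^3/S^1$, where the circle has weights $a,b$. The metric of $S^3/S^1$ is
\[dr^2+\frac{\sin^2r\,\cos^2r}{a^2\cos^2r+b^2\sin^2r}\,d\theta^2,\qquad 0\leq r\leq\frac\pi2,\quad\theta\in\R/2\pi\Z.\]
As observed in \cite{HK}, this is largest for $a=b=1$, when it is the round metric of radius $1/2$. So cone points are small, and $U(Q)$ contains at least $|Q|N$ small points. By Lemma \ref{glue} and Proposition \ref{five}, we have $|Q|N\leq4$ whenever $|Q|\leq64$.

Theorem \ref{walls} gives $f\leq6$, so we may take $Q=\Z_2^f$. This shows that $2^fN\leq4$. If $f=2$ and the walls are disjoint, then $W$ is infinite dihedral. We may then take for $Q$ the dihedral group of order eight, and we obtain $N=0$.
\end{proof}

\begin{lemma}\label{rank}
If $Y$ is acyclic, then $b_2(M)+k\leq f+N$. If in addition $N=0$, then the circles $S_i$ generate $T$.
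\end{lemma}

\begin{proof}
We use rational coefficients. Since $M$ is simply connected, $H^2_T(M)$ contains $H^2(BT)$ with quotient $H^2(M)$. The Borel construction maps to $Y$ with fibers $BT_x$. We have $H^1(BT_x)=0$ and $H^2(Y)=0$. By the Leray spectral sequence, a class in $H^2_T(M)$ is therefore determined by its restrictions to the groups $H^2(BT_x)$.

Such a restriction is a linear form on the Lie algebra of $T_x$. Its value on the generator of $S_i$ is constant along the connected set $M_i$. Except at cone points, the Lie algebra of $T_x$ is spanned by these generators. Hence the class is determined by $f+N$ numbers, which gives the inequality. If $N=0$, we also see that a linear form on the Lie algebra of $T$ that vanishes on every $S_i$ is zero.
\end{proof}

We will use the following observation. Suppose that all isotropy groups have dimension at most $j\leq k$. There are finitely many of them, so some subtorus $T'$ of dimension $k-j$ acts almost freely. The quotient $X=M/T'$ is a closed, oriented orbifold of dimension $3+j$, and
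\begin{equation}\label{b2}
b_2(X)=b_2(M)+k-j.
\end{equation}
The Borel construction $M_{T'}$ is simply connected, has the rational cohomology of $X$, and has the same homotopy groups as $M$ above degree two. If $H^*(X;\Q)$ is a graded complete intersection, then $M_{T'}$ is rationally elliptic (see \cite{FHT}), and so is $M$.

The proof now splits into three cases.

\begin{lemma}[Case 1]
If no two walls meet, then $k\leq3$ and $M$ is rationally elliptic.
\end{lemma}

\begin{proof}
Theorem \ref{walls}(2) gives $f\leq2$, so $N+2f\leq4$ by Lemma \ref{count}. Take $j=1$ above. The fixed-point set of the circle $T/T'$ on $X$ consists of $N$ points and the $f$ two-spheres $F_i$. Therefore
\[2+b_2(X)=\chi(X)=N+2f\leq4.\]
Now \eqref{b2} gives $k\leq3$. A four-dimensional Poincar\'e duality algebra with $b_1=0$ and $b_2\leq2$ is a complete intersection, so $M$ is rationally elliptic.
\end{proof}

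\begin{lemma}[Case 2]
If two walls meet and $N\geq1$, then $k\leq3$ and $M$ is rationally elliptic.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, $f=2$ and $N=1$. Then $\partial Y$ is connected, and Lemma \ref{rank} gives $b_2(M)+k\leq3$. Take $j=2$ above. By \eqref{b2}, the five-dimensional orbifold $X$ has $b_2(X)\leq1$. By Poincar\'e duality, it has the rational cohomology ring of $S^5$ or $S^2\times S^3$. Hence $M$ is rationally elliptic.
\end{proof}

For the last case we need two known theorems. An action is \emph{locally standard} if each isotropy group is a torus whose nonzero weights on the slice form a basis of its character lattice. The orbit space is then a manifold with corners, and each of its facets is labelled by an isotropy circle.

\begin{theorem}[Karshon--Kuroki, \cite{KK}]\label{KK}
Suppose that the orbit spaces of two locally standard $T$-manifolds are diffeomorphic by a map that preserves the labels, and that their second integral cohomology vanishes. Then the two manifolds are equivariantly diffeomorphic.
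\end{theorem}

\begin{theorem}[Meeks--Scott, Dinkelbach--Leeb, see \cite{DL}]\label{DL}
A smooth action of a finite group on $S^3$, $S^2\times S^1$ or $T^3$ preserves a metric that is round, locally isometric to $S^2\times\R$, or flat, respectively.
\end{theorem}

\begin{lemma}[Case 3]
If two walls meet and $N=0$, then $k\leq6$ and $M$ is equivariantly diffeomorphic to a linear quotient.
\end{lemma}

\begin{proof}
The two walls that meet lie over one component of $\partial Y$. A wall over another component would be disjoint from both, contrary to Theorem \ref{walls}(2). So $\partial Y$ is connected and $Y$ is acyclic. By Lemma \ref{rank}, the $S_i$ generate $T$, and hence $k\leq f\leq6$.

\smallskip
We first show that the action is locally standard. Let $E\subset Y$ be the set of orbits with disconnected isotropy. By the list of slices, it suffices to prove that $E$ is empty. The same list shows that $E$ is a finite graph, possibly with circle components. Its vertices have valence one on $\partial Y$ and valence three in the interior. Each edge has a cyclic isotropy group, and the three edges at an interior vertex have isotropy $\Z_2$.

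If $E$ is nonempty, it therefore contains a curve $c$ that is a circle or an arc with both ends on $\partial Y$. Some prime $p$ divides the order of the isotropy group of every edge in $c$. Since $Y$ is acyclic, the linking number with $c$ defines a surjection $\pi_1(Y\setminus E)\to\Z_p$. Let $M^\circ$ be the preimage of $Y\setminus E$. As the orbits are connected, we obtain a surjection $\pi_1(M^\circ)\to\Z_p$.

The kernel of $\pi_1(M^\circ)\to\pi_1(M)$ is normally generated by the normal circles of the strata of codimension two in $M\setminus M^\circ$. These strata lie over the open edges of $E$. Over an edge with isotropy $\Z_m$, the normal circle projects to the $m$-th power of a meridian, and this maps to zero in $\Z_p$. Hence $\pi_1(M)$ surjects onto $\Z_p$, which is absurd.

\smallskip
Next we identify $Y$. Since the action is locally standard, the charts in the proof of Lemma \ref{glue} make $Z=U(\Z_2^f)$ a closed, orientable, smooth three-manifold. The group $\Z_2^f$ acts smoothly, and $Z/\Z_2^f=Y$ as manifolds with corners, with the functions $r_i^2=|z_i|^2$ as corner coordinates.

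The space $U(W)$ is simply connected by \cite[Theorem 9.1.3]{Da}. That criterion requires that $Y$ be simply connected, that each $F_i$ be nonempty and connected, and that $F_i\cap F_j$ be nonempty whenever $s_i$ and $s_j$ commute. All three conditions hold here. So $\pi_1(Z)$ is the kernel of $W\to\Z_2^f$. By Theorem \ref{walls}(2), $W$ is a direct product of copies of $\Z_2$ and of the infinite dihedral group. Hence $\pi_1(Z)$ is free abelian. By geometrization, $Z$ is $S^3$, $S^2\times S^1$ or $T^3$, and $W$ has zero, one or three infinite dihedral factors, respectively.

By Theorem \ref{DL}, we may regard $W$ as a discrete group of isometries of $S^3$, $S^2\times\R$ or $\R^3$. Each $s_i$ fixes a surface, so it is a reflection.
\begin{itemize}
\item On $S^3$, the $s_i$ commute, so they are reflections in coordinate hyperplanes.
\item On $S^2\times\R$, every reflection acts on just one factor. The infinite dihedral factor is then generated by two reflections of $\R$. The other $s_i$ commute with both, so they are coordinate reflections of $S^2$. There is at least one of these, because two walls meet.
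\item On $\R^3$, the three infinite dihedral factors are generated by the reflections in the sides of a rectangular box. No further reflection commutes with all six.
\end{itemize}
In each case $Z$ is equivariantly a product of unit spheres $S(\R^l\oplus\R^m)$, and the $s_i$ are the coordinate reflections of the summands $\R^l$. Let $P$ be the corresponding product of the spheres $S(\C^l\oplus\R^m)$. These spheres have dimension at least three. The coordinate rotations define a locally standard $T^f$-action on $P$ with $P/T^f=Z/\Z_2^f=Y$.

\smallskip
Finally, define $T^f\to T$ by mapping the $i$-th coordinate circle isomorphically onto $S_i$. This map is onto. It is injective on each isotropy group of $P$, because the circles of the walls through a point of $M$ form a direct product. So its kernel $K$ acts freely on $P$. The $T$-manifold $P/K$ is locally standard and has the same labelled orbit space as $M$. By Theorem \ref{KK}, it is equivariantly diffeomorphic to $M$. Since $M$ is simply connected, $K$ is connected, and thus $M$ is a linear quotient.
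\end{proof}

Linear quotients are rationally elliptic. So in all three cases $M$ is rationally elliptic and $n=k+3\leq9$. If $n\geq7$, then $k\geq4$, and only Case 3 can occur. This proves Theorem \ref{three}.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We use one more known result.

\begin{theorem}[Galaz-Garc\'ia--Kerin--Radeschi, \cite{GKR}]\label{GKR}
If $T^k$ acts smoothly and effectively on a closed, simply connected, rationally elliptic $n$-manifold, then $k\leq\lfloor2n/3\rfloor$.
\end{theorem}

Take $\eps$ from Theorem \ref{three}, and note that every orbit space of $M$ has diameter at most $\diam(M)$. The case $n=2$ is clear, so let $3\leq n\leq12$. If $k\leq n-4$, then $k\leq2n/3$ because $n\leq12$. If $k\geq n-3$, apply Theorem \ref{three} to a subtorus of dimension $n-3$. It shows that $M$ is rationally elliptic, and Theorem \ref{GKR} gives $k\leq\lfloor 2n/3\rfloor$. This proves the first statement.

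For $n\in\{7,8,9\}$ we have $\lfloor2n/3\rfloor=n-3$, so the second statement is contained in Theorem \ref{three}.

\section{Dimension thirteen}\label{thirteen}

Our argument works because a simply connected orbit space of dimension three has very little topology, so the rank of the torus is controlled by its isotropy groups. A four-dimensional orbit space can instead support a large torus through its second cohomology, even when the action is free.

\begin{proposition}
If the bound in the conjecture holds for $n=13$, then every closed, simply connected, almost nonnegatively curved four-manifold $B$ satisfies $b_2(B)\leq8$.
\end{proposition}

\begin{proof}
Suppose that $b_2(B)\geq9$. Let $M^{13}\to B$ be a principal $T^9$-bundle whose Euler classes are part of a basis of $H^2(B;\Z)$. Then $M$ is simply connected. Connection metrics with sufficiently short fibers are $T^9$-invariant and show that $M$ is almost nonnegatively curved (see \cite{FY}). But $9>\lfloor26/3\rfloor$.
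\end{proof}

We do not know how to prove this bound on $b_2(B)$, even when $B$ has nonnegative curvature.

\begin{thebibliography}{99}

\bibitem{AB} S. Alexander and R. Bishop, \emph{$\mathcal{F}K$-convex functions on metric spaces}, Manuscripta Math. \textbf{110} (2003).

\bibitem{Ba} S. Bartel, \emph{Maximal symmetry rank and almost non-negative curvature in low dimensions}, arXiv:2609.19110.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem{Da} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. \textbf{13} (2009).

\bibitem{ES} C. Escher and C. Searle, \emph{Torus actions, maximality, and non-negative curvature}, J. Reine Angew. Math. \textbf{780} (2021).

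\bibitem{FG} F. Fang and K. Grove, \emph{Reflection groups in non-negative curvature}, J. Differential Geom. \textbf{102} (2016).

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost non-negatively curved manifolds}, Ann. of Math. \textbf{136} (1992).

\bibitem{GKR} F. Galaz-Garc\'ia, M. Kerin and M. Radeschi, \emph{Torus actions on rationally elliptic manifolds}, Math. Z. \textbf{297} (2021).

\bibitem{GGS} F. Galaz-Garc\'ia and C. Searle, \emph{Low-dimensional manifolds with non-negative curvature and maximal symmetry rank}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{Gr} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978).

\bibitem{GS} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994).

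\bibitem{GW} K. Grove and B. Wilking, \emph{A knot characterization and 1-connected nonnegatively curved 4-manifolds with circle symmetry}, Geom. Topol. \textbf{18} (2014).

\bibitem{GWY} K. Grove, B. Wilking and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem{HS} J. Harvey and C. Searle, \emph{Almost non-negatively curved 4-manifolds with torus symmetry}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{HK} W.-Y. Hsiang and B. Kleiner, \emph{On the topology of positively curved 4-manifolds with symmetry}, J. Differential Geom. \textbf{29} (1989).

\bibitem{KK} Y. Karshon and S. Kuroki, \emph{Classification of locally standard torus actions}, preprint, 2025.

\bibitem{Kl} B. Kleiner, \emph{Riemannian four-manifolds with nonnegative curvature and continuous symmetry}, Ph.D. thesis, University of California, Berkeley, 1990.

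\bibitem{Pe} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, International Press, 2007.

\bibitem{SY} C. Searle and D. Yang, \emph{On the topology of nonnegatively curved simply connected 4-manifolds with continuous symmetry}, Duke Math. J. \textbf{74} (1994).

\bibitem{Wi} M. Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. \textbf{91} (2015).

\bibitem{Wo} A. W\"orner, \emph{A splitting theorem for nonnegatively curved Alexandrov spaces}, Geom. Topol. \textbf{16} (2012).

\end{thebibliography}
\end{document}
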